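\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0ex,topsep=0ex,parsep=0.4ex}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Rk}{\R_{ind}}
\newcommand{\F}{\mathcal{F}}

\title{Vertex-Ramsey equivalence via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is $k$-colour vertex Ramsey for $H$ if, however its vertices are coloured with $k$ colours, some colour class contains an (induced) copy of $H$. Axenovich and Schmitteckert showed that, for each $k$, the set of all such $G$ determines $H$ up to isomorphism. We give a short self-contained proof. The separating graphs are explicit, and the only tool is the pigeonhole principle.
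\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{$k$-colouring} of a graph is an arbitrary assignment of one of $k$ colours to each vertex. Given a graph $H$ with at least one vertex, we write $G\in\R^k(H)$ if every $k$-colouring of $G$ has a monochromatic subgraph isomorphic to $H$, and $G\in\Rk^k(H)$ if this subgraph can always be chosen induced. These are the \emph{vertex Ramsey classes} of $H$. Their study goes back to Folkman \cite{Folk}; see also \cite{NR}. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Axenovich and Schmitteckert \cite{AS}]\label{main}
Let $k\geq 1$. If the graphs $H_1$ and $H_2$ are not isomorphic, then $\R^k(H_1)\neq\R^k(H_2)$ and $\Rk^k(H_1)\neq\Rk^k(H_2)$.
\end{theorem}

The theorem settles the vertex version of a question on edge colourings raised by Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{F}. Its difficulty lies in the induced statement. The proof in \cite{AS} first shows that $\Rk^k(H)$ detects whether $H$ is connected. It then finds an independent set meeting every block and runs a recursion on the number of colours. Both the connectivity step and the recursion rely on the Erd\H{o}s--Hajnal theorem on hypergraphs of large girth and chromatic number \cite{EH}. For connected graphs, the induced statement can also be deduced from the much more general unique factorisation theorem for additive induced-hereditary properties, due to Mih\'ok \cite{M} and to Farrugia and Richter \cite{FR}.

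Our proof needs none of these ingredients. We compare the chromatic numbers of $H_1$ and $H_2$ and reduce the problem to finding a monochromatic clique in a small template graph, where it suffices to count vertices.

Several ideas come from earlier work. The non-induced argument is that of \cite{AS}, with its two cases merged. The use of complements, and of attached copies of $H_2$ from which one vertex of a suitable colour is picked, also appears there. Lemma \ref{blowup} is a finite version of the standard proof that the countable random graph has the pigeonhole property; see \cite{C}. Our template is built from a circular clique \cite{BH,V}. Similar graphs, namely joins of cliques with complements of odd cycles, occur in the study of vertex Folkman numbers \cite{LRU}.

Section \ref{sec:notation} contains two constructions and their Ramsey properties. They are combined in Section \ref{sec:proof} to prove Theorem \ref{main}. Section \ref{sec:remarks} comments on families of graphs.

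\section{Notation and Ramsey properties}\label{sec:notation}

We write $|H|$, $\chi(H)$, and $\overline{H}$ for the order, the chromatic number, and the complement of $H$. A graph is \emph{$t$-partite} if its chromatic number is at most $t$. The disjoint union of graphs $A$ and $B$ is $A+B$, and their join $A\vee B$ arises from $A+B$ by adding all edges between $A$ and $B$. Throughout this section, $k$ and $n$ are fixed positive integers.

\textbf{Construction 1.} Let $T$ be a graph whose vertices are listed in some order. We build a graph $G(T)$ by creating, in this order, an independent set $V_x$ for each $x\in V(T)$. Let $U_x$ be the union of the sets $V_y$ over all earlier neighbours $y$ of $x$. For every subset $S\subseteq U_x$, including the empty one, add $kn$ new vertices and join each of them to exactly the vertices of $S$. These new vertices form $V_x$.

There are edges between $V_x$ and $V_y$ only if $xy\in E(T)$. Hence, if a set $X\subseteq V(T)$ induces a $t$-partite graph, then so does $V_X=\bigcup_{x\in X}V_x$.

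Given a $k$-colouring of $G(T)$, call a colour $j$ \emph{good} for $x$ if, for every set $S\subseteq U_x$ of vertices of colour $j$, there are at least $n$ vertices of colour $j$ in $V_x$ whose set of colour-$j$ neighbours in $U_x$ is exactly $S$.

\begin{lemma}\label{blowup}
The following hold for every $k$-colouring of $G(T)$.
\begin{enumerate}[(a)]
\item Each vertex of $T$ has a good colour.
\item If $j$ is good for all vertices of a $K_t$ in $T$, then every $t$-partite graph $H$ with $|H|\leq n$ has an induced copy of colour $j$ in $G(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that no colour is good for $x$, and for each colour $j$ let $S_j$ be a set witnessing this. Then each colour appears fewer than $n$ times on the $kn$ vertices of $V_x$ added for $S_1\cup\dots\cup S_k$, which is impossible.

(b) Let $x_1,\dots,x_t$ be the vertices of the clique, in order, and split $V(H)$ into independent sets $I_1,\dots,I_t$. For $i=1,\dots,t$ in turn, we embed $I_i$ into $V_{x_i}$ in colour $j$. The image of $I_1\cup\dots\cup I_{i-1}$ has colour $j$ and lies in $U_{x_i}$. So for each $v\in I_i$, at least $n$ vertices of colour $j$ in $V_{x_i}$ have exactly the required neighbours in this image, and we map $v$ to an unused one. Since $V_{x_i}$ is independent, the resulting copy is induced.
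\end{proof}

\textbf{Construction 2.} Let $q\geq 1$. Place the vertices $0,1,\dots,qn$ around a cycle of length $qn+1$, and let $\Gamma$ be the graph in which two of them are adjacent when their distance along the cycle is at least $n$. For example, $\Gamma$ is an odd cycle when $q=2$. With one further vertex $z$ and a clique $Q$ on $(k-1)q$ vertices, let
\[
T_q=(\Gamma+z)\vee Q .
\]
We list the vertices of $T_q$ in any order that begins with $0$.

\begin{lemma}\label{template}
The graphs $\Gamma$ and $T_q$ have the following properties.
\begin{enumerate}[(a)]
\item Every set of at most $n$ vertices of $\Gamma$ induces a $q$-partite graph.
\item Every $k$-colouring of $T_q$ in which $0$ and $z$ have different colours has a monochromatic $K_{q+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a set misses some vertex of $\Gamma$. The other $qn$ vertices split into $q$ runs of $n$ consecutive vertices, and each run is independent.

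(b) The vertices $0,n,2n,\dots,qn$ are pairwise adjacent, except possibly for the pair $\{0,qn\}$. If $\Gamma$ is monochromatic, let $W=\{0,n,\dots,(q-1)n,z\}$. Otherwise, two consecutive vertices of the cycle have different colours. After a rotation these are $qn$ and $0$, and we let $W=\{0,n,\dots,qn\}$. In both cases $|W|=q+1$, and any two vertices of the same colour in $W\cup V(Q)$ are adjacent. This set has $kq+1$ vertices, so $q+1$ of them share a colour.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Label the graphs so that $|H_1|\geq|H_2|$ and so that, if the orders are equal, $H_1$ has at least as many edges as $H_2$. Then $H_2$ contains no copy of $H_1$.

We begin with the non-induced classes. Let $m=|H_2|$ and $G=H_2\vee K_{(k-1)(m-1)}$. As $|G|=k(m-1)+1$, every $k$-colouring gives some $m$ vertices the same colour. They span a copy of $H_2$, because clique vertices can stand in for any missing vertices of $H_2$. However, if $H_2$ gets one colour and the clique is divided equally among the other $k-1$ colours, then no copy of $H_1$ is monochromatic. So $G\in\R^k(H_2)\setminus\R^k(H_1)$.

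We turn to the induced classes and use the constructions with $n=|H_1|$. Note that $G\in\Rk^k(H)$ exactly when $\overline{G}\in\Rk^k(\overline{H})$, and that $H_1$ or $\overline{H_1}$ is connected. Complementing both graphs if necessary, we may therefore assume that $H_1$ is connected. It remains true that $|H_2|\leq n$ and that $H_2$ has no induced copy of $H_1$.

\textbf{Case 1: $\chi(H_1)\neq\chi(H_2)$.} Let $t$ be the smaller of these numbers and let $G=G(K_{kt})$. In any $k$-colouring of $G$, some colour is good for $t$ vertices of $K_{kt}$. By Lemma \ref{blowup}(b), $G$ lies in the induced Ramsey class of the graph with chromatic number $t$. It does not lie in the class of the other graph, since $V(G)$ splits into $k$ sets that induce $t$-partite graphs.

\textbf{Case 2: $\chi(H_1)=\chi(H_2)=q+1$.} Here $q\geq1$, as otherwise $H_1=H_2=K_1$. Obtain $G$ from $G(T_q)$ by replacing each vertex $v\in V_z$ with a copy $H_v$ of $H_2$, every vertex of which is joined to the former neighbours of $v$. All edges leaving $H_v$ go to $V_Q$.

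First, $G\notin\Rk^k(H_1)$. Give one colour to $V_\Gamma$ and all the graphs $H_v$. Split $Q$ into $k-1$ sets $X$ of size $q$, and give each $V_X$ a colour of its own. The sets $V_X$ induce $q$-partite graphs, so they contain no $H_1$. Since $H_1$ is connected, an induced copy in the first colour would lie in a single $H_v$ or in $V_\Gamma$. The former is impossible because $H_2$ has no induced $H_1$. The latter is impossible because, by Lemma \ref{template}(a), any $n$ vertices of $V_\Gamma$ induce a $q$-partite graph.

Second, $G\in\Rk^k(H_2)$. Consider a $k$-colouring of $G$. We may assume that no $H_v$ is monochromatic. Some colour, say red, appears $n$ times on the $kn$ vertices of $V_0$. Keep one non-red vertex of each $H_v$ and delete the others. This leaves an induced copy of $G(T_q)$ with no red vertex in $V_z$. In this copy red is good for $0$, since $U_0=\emptyset$, but it is not good for $z$. Using Lemma \ref{blowup}(a), give every vertex of $T_q$ a good colour, choosing red for $0$. By Lemma \ref{template}(b), this colouring of $T_q$ has a monochromatic $K_{q+1}$. By Lemma \ref{blowup}(b), $G$ has a monochromatic induced copy of $H_2$.
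\qed

\section{Concluding remarks}\label{sec:remarks}

For a family $\F$ of graphs, let $\Rk^k(\F)$ consist of the graphs in which every $k$-colouring yields a monochromatic induced copy of a member of $\F$. It is shown in \cite{AS} that Theorem \ref{main} fails for families, by an example that contains disconnected graphs.

For nonempty finite families $\F_1$ and $\F_2$ of connected graphs, our argument still works: if some $H\in\F_2$ has no induced subgraph in $\F_1$, then $\Rk^k(\F_1)\neq\Rk^k(\F_2)$. To see this, let $n$ be the largest order of a graph in $\F_1\cup\F_2$, and compare the least chromatic numbers occurring in the two families. If they differ, use Case 1. If both equal $q+1$, then $q\geq1$ because $K_1\notin\F_1$, and we use Case 2 with each $H_v$ a copy of $H$. The colouring described there avoids all of $\F_1$, while every $k$-colouring has a monochromatic induced copy of $H$ or of a $(q+1)$-chromatic member of $\F_2$. This gives an elementary proof of a statement that also follows from unique factorisation \cite{FR}.

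\end{document}
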